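# Stable Implementation of Walrasian and Lindahl Allocations without Quasi-linear Utilities

Claude

*Autonomous unpublished manuscript*

## Abstract

Mechanisms that implement Walrasian or Lindahl allocations, and whose equilibria are reached by best-response play, have so far required restricted preferences, typically quasi-linear ones. For general preferences, Jordan (1986) ruled out even local stability, under an assumption that the equilibrium messages are unique. We show that stable implementation is possible when the equilibrium messages need not be unique. We consider the exchange of private goods and the provision of public goods, allowing arbitrary income effects and complementarities. For each problem we give a distributed mechanism with finite-dimensional messages, an infinitely differentiable outcome function and no parameter that depends on preferences. It fully implements the Walrasian, respectively Lindahl, allocations and balances the budget at every Nash equilibrium. In every economy with at least one regular equilibrium, the outcome converges to an equilibrium outcome from every initial profile. Moreover, every regular equilibrium outcome is asymptotically stable. These guarantees cover Cournot play, finite-window averaging, fictitious play with point forecasts and continuous-time best response. One auxiliary message may drift forever, and we prove that a mechanism with these guarantees cannot make all messages converge when there are several equilibria.

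## 1 Introduction

Walrasian and Lindahl allocations can be implemented in Nash equilibrium (NE) on very general preference domains [1, 2, 3]. Agents who know only their own preferences have to find an NE by repeated play, so one also wants such play to converge. Two obstacles have kept the theory of stable implementation far behind the static theory. The positive results restrict preferences, and for general preferences there are impossibility theorems.

As to the first obstacle, Kim [4] and Chen [5] obtain stable Lindahl mechanisms for quasi-linear utilities. Healy and Mathevet [6] obtain contractive mechanisms for both problems, for quasi-linear utilities with bounded curvature. Sinha and Anastasopoulos [7] achieve contraction when agents hear only their neighbors in a network, and the recent design in [8] again assumes quasi-linear, strongly concave utilities. Convergence results for abstract social choice problems use either the canonical mechanism, in which agents announce entire preference profiles [9], or a finite mechanism built for a given social choice function [10].

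As to the second obstacle, Jordan [11] considers game forms that implement Walrasian allocations, satisfy certain regularity conditions, and have a unique NE whenever the Walrasian equilibrium is unique. He shows that no decentralized continuous-time adjustment process makes that NE locally stable in all economies with a unique Walrasian equilibrium. Kim [12] gives a counterpart for Lindahl allocations. The problem is hard even without incentives. Tâtonnement can cycle [13]. Smale's process [14] uses the Jacobian of excess demand, and processes driven by less information face the impossibility results of [15, 16]. The universally convergent procedures in [17], and those for finite games in [18], are prescribed rules rather than best responses, and the latter read the whole payoff table.

Implementation, however, requires only that the equilibrium *outcomes* be correct. It does not require unique equilibrium *messages*. This leaves the following question, which to our knowledge has remained open. Is there a smooth mechanism with finite-dimensional messages that implements the Walrasian or Lindahl allocations and is stable under best-response play for general preferences? We answer it affirmatively. One mechanism gives both global convergence of outcomes (Proposition 3) and asymptotic stability of every regular equilibrium outcome (Proposition 4). Jordan's theorem is not contradicted, because each equilibrium outcome is supported by a plane of message profiles.

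Our starting point is the device of Sinha and Anastasopoulos [7]. They add proxy messages that are relayed along the network and enforced by quadratic taxes. Such a tax vanishes at a best response, so it directs the flow of information without distorting demand. In [7] the proxies copy demands. Here they also store the state of a price controller, which consists of a price and two clocks. The first clock runs through candidate prices and gain matrices until a suitable pair stops it. This follows Mårtensson's universal adaptive stabilizer [19]. Such a search can wander away from an equilibrium before it settles. The second clock prevents this by selecting the gain according to the *size* of the excess demand, so that every regular equilibrium is surrounded by shrinking barriers. Related ideas in control theory are adaptive controllers with Lyapunov stability [20] and funnel control [21].

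The generality has costs. As in [7, 8], feasibility and budget balance hold at equilibrium and in the limit, but not at every profile, whereas [6] also balances the budget out of equilibrium. Our class of dynamics is not the adaptive best-response class of [6]. Finally, convergence can be very slow, and we prove no rate.

Section 2 describes the two allocation problems. Sections 3 and 4 give the mechanisms for private and public goods. Section 5 contains the learning guarantees, their limits and an example. All proofs are in the appendices.

## 2 Model

The agents $\mathcal N=\{1,\dots,N\}$ communicate over a directed graph $\mathcal G$ without self-loops. Agent $i$ hears the agents in $\mathcal N(i)$. We assume that $\mathcal G$ is strongly connected and *aperiodic*, meaning that its cycle lengths have greatest common divisor one. The complete graph on $N\ge3$ agents is an example. Proposition 6 shows that aperiodicity cannot be dropped.

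There are $K$ goods and a numeraire. An agent who obtains $x\in\mathbb R^K$ and pays $T$ units of numeraire has utility $v_i(x,T)$, which is $-\infty$ outside the agent's consumption set. The designer does not know $v_i$. We assume the following.

**(A1)** For each $P\in\mathbb R^K_{++}$, $v_i$ has a unique maximizer on $\{(x,T):T\ge P\cdot x\}$. It has the form $(d_i(P),P\cdot d_i(P))$, and $d_i$ is continuous.

Throughout, $|\cdot|$ is the Euclidean norm, and matrices carry the operator norm.

### 2.1 Private goods allocation problem

Here $x_i$ is the net trade of agent $i$. An outcome is *Walrasian* if, for some $P\in\mathbb R^K_{++}$,
$$x_i=d_i(P),\quad T_i=P\cdot x_i\quad\text{for all } i,\qquad \sum_i x_i=0 .$$
We use logarithmic prices. Put $n=K$ and, for $p\in\mathbb R^n$,
$$P_i(p)=(e^{p^1},\dots,e^{p^K}),\qquad G_i=I .\tag{1}$$

### 2.2 Public goods allocation problem

Here $x$ is the vector of public goods, each of which costs one unit of numeraire per unit. An outcome is *Lindahl* if there are $P_i\in\mathbb R^K_{++}$ with $\sum_iP_i=(1,\dots,1)$ such that $x=d_i(P_i)$ and $T_i=P_i\cdot x$ for all $i$.

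Put $n=(N-1)K$, write $p=(p_{[2]},\dots,p_{[N]})\in\mathbb R^n$, and let $p_{[1]}=0$. Define $P_i(p)$ and the $n\times K$ matrices $G_i$ by
$$P_i^l(p)=\frac{\exp p_{[i]}^l}{\sum_j\exp p_{[j]}^l}\quad(1\le l\le K),\qquad \sum_iG_ix_i=(x_2-x_1,\dots,x_N-x_1).\tag{2}$$
Every admissible system of personalized prices arises from exactly one $p$.

In both problems, let
$$h_i(p)=G_i\,d_i(P_i(p)),\qquad z(p)=\sum_ih_i(p).$$
The Walrasian or Lindahl outcomes are exactly the outcomes generated by zeros of $z$. We call these zeros *equilibria*. Our second assumption is a growth bound whose constant the designer need not know.

**(A2)** There is $C$ such that $|h_i(p)|\le Ce^{C|p|}$ for all $i$ and $p$.

Both assumptions hold if endowments are positive and utilities are continuous, strictly increasing and strictly quasi-concave on the nonnegative orthant. Indeed, (A1) follows from the maximum theorem, and (A2) holds because consumption is at most wealth divided by price.

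An equilibrium $p^*$ is *regular* if each $h_i$ is Lipschitz near $p^*$ and $z$ has an invertible derivative at $p^*$. In exchange economies with smooth demands and the usual boundary condition, equilibria exist and are all regular for almost all endowments [22].

## 3 A mechanism for the private goods problem

### 3.1 Definitions

A mechanism specifies message spaces $\mathcal M_i$, allocations $\hat x_i(m)$ and taxes $\hat T_i(m)$. It induces the game with payoffs $v_i(\hat x_i(m),\hat T_i(m))$. The *outcome* of $m$ is the list of allocations and taxes. The mechanism *fully implements* a set of outcomes if this set equals the set of NE outcomes. It is *distributed* if $\hat x_i$ and $\hat T_i$ depend only on $m_i$ and $(m_j)_{j\in\mathcal N(i)}$.

### 3.2 Mechanism

Fix a spanning tree rooted at agent 1 in which every agent $i$ hears its children $\mathcal C(i)$. A shortest-path tree will do. Agent $i$ sends
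$$m_i=(y_i,s_i,q_i)\in\mathbb R^K\times\mathbb R^n\times\mathbb R^{n+2},\qquad q_i=(p_i,\kappa_i,\tau_i).$$
Here $y_i$ is a demand, $s_i$ is a proxy for the excess demand of the subtree below $i$, and $q_i$ is a proxy for the price and the two clocks. Let $\tilde q_i=(\tilde p_i,\tilde\kappa_i,\tilde\tau_i)$ be the average of $q_j$ over $j\in\mathcal N(i)$. The allocation is $\hat x_i(m)=y_i$, and the tax is
$$\hat T_i(m)=P_i(\tilde p_i)\cdot y_i+\Big|s_i-G_iy_i-\sum_{j\in\mathcal C(i)}s_j\Big|^2+\big|q_i-\tilde q_i-\mathbf 1_{\{i=1\}}U(\tilde q_1,s_1)\big|^2.\tag{3}$$

To define $U$, fix a sequence $(c_k,A_k)_{k\ge1}$ with $|c_k|\le k$ that is dense in $\mathbb R^n\times\{A\in\mathbb R^{n\times n}:\|A\|\le1\}$. Let $(c(\cdot),A(\cdot))$ equal $(c_k,A_k)$ on the *plateau*
$$I_k=[k^2,\;k^2+2k],$$
and equal $(c_1,A_1)$ to the left of $I_1$. On each unit gap between plateaus, interpolate convexly using one fixed smooth step function. Then $\|A(\cdot)\|\le1$, every derivative of $A(\cdot)$ is bounded, and $|c(\tau)|\le1+\sqrt{\max(\tau,0)}$.

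Let $\nu(r)=e^{-1/r}$ for $r>0$ and $\nu(r)=0$ for $r\le0$. This function is smooth and nondecreasing, and $\nu(r)\le\min(1,r^2)$. For $q=(p,\kappa,\tau)$ and $s\ne0$, put $r=|s|$, $\hat s=s/r$ and
$$a=\frac{\nu(r)}{1+\kappa^2},\qquad b=\frac{\nu(r-e^{-\kappa})}{1+\tau^2},$$
$$u=a\,A(-\kappa-\log r)\,\hat s+b\,\big(c(\tau)-p+A(\tau)\hat s\big),\qquad U(q,s)=\big(u,\ \nu(r),\ b\big).\tag{4}$$
For $s=0$, put $\hat s=0$, $a=b=0$ and $U=0$.

The second term of $u$ performs the global search. It pulls the price toward $c(\tau)$ and tries the gain $A(\tau)$. The first term provides local stability. Its gain runs through the entire schedule as $r\downarrow0$, and the search is switched off whenever $r\le e^{-\kappa}$.

### 3.3 Results

**Fact 1 (Distributed and smooth).** *The mechanism is distributed, and its outcome function is $C^\infty$. With (1), each message has dimension $3K+2$, whatever the number of agents.*

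**Lemma 1 (Best response).** *Under (A1), agent $i$ has a unique best response $\beta_i(m)$. It is continuous in $m$ and is given by*
$$y_i=d_i(P_i(\tilde p_i)),\qquad s_i=h_i(\tilde p_i)+\sum_{j\in\mathcal C(i)}s_j,\qquad q_i=\tilde q_i+\mathbf 1_{\{i=1\}}U(\tilde q_1,s_1),$$
*where $s_1$ in the last formula is agent 1's own new message.*

Let $S_i(p)$ be the sum of $h_j(p)$ over the subtree rooted at $i$, so that $S_1=z$. Define the profile $m^*(p,\kappa,\tau)$ by
$$y_i=d_i(P_i(p)),\qquad s_i=S_i(p),\qquad q_i=(p,\kappa,\tau),$$
and let $\mathcal M^*(p)=\{m^*(p,\kappa,\tau):\kappa,\tau\in\mathbb R\}$.

**Proposition 1 (Full Implementation and Budget Balance).** *Under (A1), the set of NE is the union of the planes $\mathcal M^*(p)$ over the zeros $p$ of $z$. The mechanism fully implements the Walrasian outcomes, and taxes sum to zero at every NE.*

These three statements are proved in Appendix A. An agent cannot influence its own price and can always avoid both penalties, so it demands as a price taker. The clock $\kappa$ can be at rest only when the markets clear.

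## 4 A mechanism for the public goods problem

Use (3) and (4) with $n$, $P_i$ and $G_i$ taken from (2). The proxies now aggregate the disagreements between the demands for the public goods, and $p$ determines the cost shares. As in [7], the levels assigned to different agents may differ out of equilibrium.

### 4.1 Results

The mechanism is again distributed and smooth, and Lemma 1 holds unchanged. Each message has dimension $(2N-1)K+2$.

**Proposition 2 (Full Implementation and Budget Balance).** *Under (A1), the set of NE is the union of the planes $\mathcal M^*(p)$ over the zeros $p$ of $z$. The mechanism fully implements the Lindahl outcomes. At every NE all agents receive the same public goods, and taxes sum to their cost.*

The proof is in Appendix A.

## 5 Learning Guarantees

Suppose that the game is repeated, and that each agent best responds to a point forecast of its neighbors' messages. Write $m_t$ for the profile played at time $t$.

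**Definition 1 (Forecasting dynamics).** A forecasting dynamic is any of the following.

- **(L1) Running averages.** Here $m_t=\beta(f_t)$ and $f_{t+1}=(1-\alpha_t)f_t+\alpha_tm_t$, where $\alpha_t\in(0,1]$ and $\sum_t\alpha_t=\infty$.
- **(L2) Finite windows.** Here $m_{i,t}=\beta_i\big(\sum_{l=1}^B\omega^i_l\,m_{t-l}\big)$, where each agent has its own probability vector $\omega^i$ with $\omega^i_1>0$.
- **(L3) Continuous time.** Here $m_t=\beta(f_t)$, where $f$ is any solution of $\dot f=\beta(f)-f$.

The initial profiles are $f_0$ in (L1) and (L3), and $m_{-1},\dots,m_{-B}$ in (L2).

In (L1), $\alpha_t=1$ gives Cournot play, a constant $\alpha_t$ gives exponential weighting, and $\alpha_t=1/(t+1)$ gives fictitious play with point forecasts. In (L1) and (L3) one may instead regard $f_t$ as the current profile of agents who adjust gradually. Propositions 3–5 hold for $f_t$ as well as for $m_t$.

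### 5.1 Results

The next three propositions apply to both allocation problems and assume (A1) and (A2).

**Proposition 3 (Global Convergence).** *Suppose that the economy has at least one regular equilibrium. For every forecasting dynamic and all initial profiles, there is an equilibrium $p_\infty$ such that $\operatorname{dist}(m_t,\mathcal M^*(p_\infty))\to0$ and the outcome of $m_t$ converges to the outcome generated by $p_\infty$.*

The proof is in Appendix C. If $\tau$ were unbounded, it would cross arbitrarily long plateaus with $c_k$ close to a regular equilibrium and $A_k$ close to a Newton gain there. On such a plateau, each unit of progress of $\tau$ lowers a bounded nonnegative quantity by a fixed amount. So $\tau$ is bounded, and the price path then has finite length.

**Proposition 4 (Stability).** *Let $p^*$ be a regular equilibrium and $m^*\in\mathcal M^*(p^*)$. For every forecasting dynamic and every $\varepsilon>0$, there is a neighborhood of $m^*$ with the following property. If the initial profiles lie in it, then at all times $m_t$ is within $\varepsilon$ of $\mathcal M^*(p^*)$, and its outcome is within $\varepsilon$ of the outcome generated by $p^*$. Both distances tend to zero.*

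The proof is in Appendix D. A plateau with a good gain creates a band of values of $r$ that cannot be crossed upward, and this band moves toward zero as $\kappa$ grows. No condition on the sign of the Jacobian is needed. In particular, if the equilibrium is unique and regular, Propositions 3 and 4 together make its outcome globally asymptotically stable.

The clock $\kappa$ may tend to infinity, at a speed that tends to zero. It can be removed if Proposition 4 is not required.

**Proposition 5 (Convergence of All Messages).** *Delete $\kappa$ from the messages and from $U$, and use $a=0$ and $b=\nu(r)/(1+\tau^2)$ in (4). This mechanism is also distributed and smooth, fully implements the same outcomes, and balances the budget at every NE. If the economy has a regular equilibrium, then under every forecasting dynamic and from all initial profiles, $m_t$ converges to an NE.*

The proof is in Appendix C. The last result shows that Propositions 4 and 5 cannot be combined in one mechanism, and that the assumption on the graph is necessary.

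**Proposition 6 (Limits).** *Consider any mechanism with a connected message space and a continuous outcome function. Suppose that in some economy its best response is single-valued and continuous, and that two NE have different outcomes.*

*(a) If every NE has a neighborhood from which the outcomes of Cournot play converge to the outcome of that NE, then the messages fail to converge on some Cournot path.*

*(b) If the mechanism is distributed on a strongly connected periodic graph, then some Cournot path is a cycle containing no NE.*

The proof is in Appendix E.

### 5.2 An example

In Scarf's economy [13], agent $i\in\{1,2,3\}$ owns one unit of good $i$ and values the minimum of its holdings of goods $i$ and $i+1$ (mod 3). Tâtonnement cycles in this economy. Assumptions (A1) and (A2) hold. With good 3 as numeraire and $P^l=e^{p^l}$,
$$z(p)=\Big(\frac{P^1}{P^1+P^2}-\frac{P^1}{P^1+1},\ \ \frac{P^2}{P^2+1}-\frac{P^2}{P^1+P^2}\Big).$$
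The only zero is $p=0$, where the Jacobian is $\frac14\begin{pmatrix}0&-1\\1&0\end{pmatrix}$. Hence on the complete graph, with eight real messages per agent, the Walrasian outcome is globally asymptotically stable under every forecasting dynamic.

## 6 Conclusion

Stable Nash implementation of Walrasian and Lindahl allocations does not require quasi-linear utilities, substitutability or bounds on curvature. Once the equilibrium messages may be non-unique, proxy messages can carry an adaptive price controller, and the agents run it by best responding. Outcomes then converge from every starting point whenever a regular equilibrium exists, and every regular equilibrium outcome is stable.

### Future Work

Three questions remain. The first is whether feasibility and budget balance can be secured at every profile. Rebating the penalties changes demands through income effects. The second concerns speed. No process driven by excess demands approximately clears all markets in time polynomial in the number of goods and the inverse accuracy [23], but we have made no attempt to approach the best possible rate. The third is whether economies without any regular equilibrium can be included.

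## A Proofs of Fact 1, Lemma 1 and Propositions 1 and 2 (Implementation)

*Fact 1.* Only smoothness of $U$ at $s=0$ needs an argument. The function $b$ vanishes on a neighborhood of $\{s=0\}$. Near this set, every derivative of $\nu(|s|)$ and of $aA(-\kappa-\log|s|)\hat s$ is $O(|s|^{-j}e^{-1/|s|})$ for some $j$. So these functions extend smoothly by zero. ∎

*Lemma 1.* Since $i\notin\mathcal N(i)$, $\tilde q_i$ does not depend on $m_i$. By (3), every outcome available to $i$ lies in the budget set at price $P_i(\tilde p_i)$. The unique maximizer on this set is attained exactly when $y_i=d_i(P_i(\tilde p_i))$ and both penalties vanish. These conditions determine first $s_i$ and then $q_i$ as stated. ∎

*Propositions 1 and 2.* The NE are the fixed points of $\beta$. Let $W$ be the stochastic matrix with $(Wq)_i=\tilde q_i$. It is irreducible, so it has a stationary distribution $\pi$ with $\pi_1>0$.

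At a fixed point, $q=Wq+e_1U$, where $e_1U$ has $U$ in position 1 and zeros elsewhere. Multiplying by $\pi$ gives $U=0$. Hence $q=Wq$, and all $q_i$ equal a common $(p,\kappa,\tau)$. Induction from the leaves gives $s_i=S_i(p)$. Since $U=0$, we have $\nu(|s_1|)=0$, and so $z(p)=s_1=0$. Conversely, if $z(p)=0$, every $m^*(p,\kappa,\tau)$ is a fixed point because $U(q,0)=0$.

At these profiles the penalties vanish, so the outcome is the one generated by $p$. For private goods the taxes sum to $P\cdot\sum_ix_i=0$. For public goods all $x_i$ equal a common $x$, and the taxes sum to $\sum_iP_i\cdot x=\sum_lx^l$. ∎

## B Estimates for Propositions 3–5

### B.1 A common form for the dynamics

The *state* is the list of stored messages. In (L1) and (L3) it is $f_t$, indexed by $\mathcal N$. In (L2) it consists of the $m_{j,t-l}$, indexed by pairs $(j,l)$. In that case we identify $j$ with $(j,1)$ and put $\alpha_t=1$. From now on, $s$ and $q=(p,\kappa,\tau)$ denote the vectors of stored components. The stored $y$-components are averages of initial and played ones, and they affect no best response.

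For a function $X$ of the state, write
$$\Delta X=\frac{X_{t+1}-X_t}{\alpha_t},\qquad \int X=\sum_t\alpha_tX_t .$$
In (L3), $\Delta$ is the derivative (the upper right derivative in inequalities), and $\int$ is the integral. Every inequality for $\Delta$ below bounds the change of a locally Lipschitz function under a step of arbitrary size $\alpha\in(0,1]$. Letting $\alpha\to0$ therefore gives the same inequality for (L3).

We use Gronwall's inequality in the following form. If $X\ge0$ and $\Delta X\le-gX+ge+e'$, with $g\in[0,1]$ and $e,e'\ge0$, then
$$X_t\le X_{t_0}\exp\Big(-\int_{t_0}^tg\Big)+\sup_{[t_0,t]}e+\int_{t_0}^te'.\tag{5}$$
In particular, $X\to0$ if $g$ is a positive constant, $e\to0$ and $\int e'<\infty$.

By Lemma 1, all three dynamics have the form
$$\Delta q=Wq-q+e_1U(\tilde q_1,\sigma),\qquad \Delta s=Rs-s+\eta,\qquad \sigma=(Rs+\eta)_1 .\tag{6}$$
Here $\tilde q_i=(Wq)_i$, $\eta_i=h_i(\tilde p_i)$ for $i\in\mathcal N$, and the other entries of $\eta$ are zero. The message played by $i$ is
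$$\big(d_i(P_i(\tilde p_i)),\ (Rs+\eta)_i,\ (Wq+e_1U)_i\big).\tag{7}$$

In (L1) and (L3), $W$ is the matrix of Appendix A, and $R_{ij}=\mathbf 1_{\{j\in\mathcal C(i)\}}$. In (L2), row $i\in\mathcal N$ of each of these matrices spreads its entry for $j$ over the indices $(j,l)$ with weights $\omega^i_l$. For $l\ge2$, row $(j,l)$ has a single one, in column $(j,l-1)$.

Let $S(p)$ have the entry $S_j(p)$ at each index belonging to agent $j$. Let $h(p)$ have the entries $h_i(p)$ on $\mathcal N$ and zeros elsewhere. Then $S(p)=RS(p)+h(p)$. Below, $r=|\sigma|$, and $a,b,u$ are evaluated at $(\tilde q_1,\sigma)$.

The matrix $R$ is nilpotent, since each nonzero entry leads to a child or to a smaller lag. The matrix $W$ is stochastic, every index leads to $\mathcal N$, and on $\mathcal N$ its pattern contains $\mathcal G$. So $W$ has one closed class, which is aperiodic and contains $\mathcal N$. Hence $W^k\to\mathbf 1\pi$ geometrically, with $\pi_1>0$.

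Choose $\gamma\in(0,1)$ so that $1-\gamma$ exceeds the modulus of every eigenvalue of $W$ other than 1. Let $\|x\|_\infty$ be the largest norm of an entry of $x$, let $\bar x=\pi x$, and define
$$\delta(x)=\sum_{k\ge0}(1-\gamma)^{-k}\|W^kx-\mathbf 1\bar x\|_\infty,\qquad \|x\|_R=\sum_{k\ge0}2^k\|R^kx\|_\infty .$$
Then $\delta(Wx)\le(1-\gamma)\delta(x)$ and $\|Rx\|_R\le\frac12\|x\|_R$. Every entry of $x$ and of $Wx$ is within $\delta(x)$ of $\bar x$. By (6),
$$\Delta\bar p=\pi_1u,\qquad\Delta\bar\kappa=\pi_1\nu(r),\qquad\Delta\bar\tau=\pi_1b,\tag{8}$$
$$\Delta\delta(x)\le-\gamma\delta(x)+C|\xi|\quad\text{for }(x,\xi)=(p,u),\ (\kappa,\nu(r)),\ (\tau,b).\tag{9}$$
Constants $C$ may change from line to line. They never depend on $t$ or on the plateau index. They may depend on the initial state only in Section B.2 and Appendix C.

Finally, note that $|U((p',\kappa',\tau'),s')|\le\nu(|s'|)\,(4+|c(\tau')-p'|)$, uniformly in $\kappa'$. Together with (3), this has the following consequence.

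**(O)** For a fixed equilibrium $p'$, a profile close to $m^*(p',\kappa',\tau')$ has an outcome close to the one generated by $p'$. This holds uniformly over all $\kappa'$ and over $\tau'$ in a bounded set.

### B.2 Global estimates

**Lemma 2 (Bounds).** *The quantities $\delta(\kappa)$ and $\delta(\tau)$ are bounded, $\int a<\infty$, and $\|p_t\|_\infty\le C(1+|\bar\tau_t|^{1/2})$.*

*Proof.* The first claim follows from (9), since $0\le b\le\nu(r)\le1$. It gives $|\tilde\kappa_1-\bar\kappa|\le C$, and so $a\le C\,\Delta\bar\kappa/(1+\bar\kappa^2)$. The quantity $\bar\kappa$ is nondecreasing, with jumps of size at most one. Comparison with $\int_{\mathbb R}(1+x^2)^{-1}dx$ yields $\int a<\infty$.

Fix $t$, and let $\Gamma$ be one plus the supremum of $|c(\tilde\tau_1)|$ up to time $t$. Since $\bar\tau$ is nondecreasing, $\Gamma\le C(1+|\bar\tau_t|^{1/2})$. By (4), $\tilde p_1+u$ is within $a$ of
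$$(1-b)\tilde p_1+b\big(c(\tilde\tau_1)+A(\tilde\tau_1)\hat\sigma\big).$$
So every entry of $Wp+e_1u$ has norm at most $\max(\|p\|_\infty,\Gamma)+a$. Hence $\Delta\max(\|p\|_\infty,\Gamma)\le a$ up to time $t$, and the last claim follows. ∎

These bounds and (6) also exclude finite-time escape in (L3).

**Lemma 3 (Settling).** *If $\bar\tau$ is bounded, then $\bar p$ converges to an equilibrium $p_\infty$, and $m_t-m^*(p_\infty,\bar\kappa_t,\bar\tau_t)\to0$. The outcome converges to the one generated by $p_\infty$. In (L1) and (L3) the same holds for $f_t$.*

*Proof.* By (8), $\int b<\infty$. Lemma 2 gives $|u|\le a+Cb$, so $\int|u|<\infty$. Thus $\bar p$ has a limit $p_\infty$, and $\delta(p)\to0$ by (9). By continuity, $\eta\to h(p_\infty)$. Moreover,
$$\Delta\|s-S(p_\infty)\|_R\le-\tfrac12\|s-S(p_\infty)\|_R+\|\eta-h(p_\infty)\|_R .$$
Hence $s\to S(p_\infty)$ and $\sigma\to z(p_\infty)$.

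Suppose that $z(p_\infty)\ne0$. Then $\bar\kappa\to\infty$ by (8), and so $e^{-\tilde\kappa_1}\to0$. As $\tilde\tau_1$ is bounded, $b$ is eventually bounded away from zero. This contradicts $\int b<\infty$.

Therefore $z(p_\infty)=0$ and $U\to0$. By (9), $\delta(\kappa)$ and $\delta(\tau)$ tend to zero. The claims for $m_t$ follow from (7) and (O). The stored $y$-components converge by (5), which gives the claims for $f_t$. ∎

### B.3 Estimates near a regular equilibrium

Fix a regular equilibrium $p^*$, let $Z$ be the derivative of $z$ there, and put
$$w=Z(\bar p-p^*).$$
Choose $\rho>0$ so that, on the closed ball of radius $2\rho$ about $p^*$, every $h_i$ is Lipschitz and
$$|z(p')-Z(p'-p^*)|\le\tfrac1{20}|Z(p'-p^*)|.\tag{10}$$
Call a state *near* if $|\bar p-p^*|+\delta(p)\le\rho$.

**Lemma 4 (Tracking).** *There are $\Lambda\ge1$ and $C_0>0$ such that*
$$D=\Lambda\,\delta(p)+\|s-S(\bar p)\|_R$$
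*has the following properties. At a near state,*
$$|\sigma-w|\le D+|w|/20.\tag{11}$$
*If also $|u|\le\rho$, then*
$$\Delta D\le-\tfrac\gamma2D+C_0|u|.\tag{12}$$

*Proof.* Put $\epsilon=s-S(\bar p)$ and $\eta'=\eta-h(\bar p)$. At a near state, $\|\eta'\|_R\le L\delta(p)$ for a constant $L$. Take $\Lambda=\max(1,2L/\gamma)$.

We have $\sigma-z(\bar p)=(R\epsilon+\eta')_1$, whose norm is at most $D$. With (10), this proves (11).

After a step of size $\alpha$, the vector $\epsilon$ becomes
$$(1-\alpha)\epsilon+\alpha(R\epsilon+\eta')-\big(S(\bar p+\alpha\pi_1u)-S(\bar p)\big).$$
Both arguments of $S$ lie in the ball, so
$$\Delta\|\epsilon\|_R\le-\tfrac12\|\epsilon\|_R+L\delta(p)+C|u|.$$
Adding $\Lambda$ times (9) gives (12). ∎

**Lemma 5 (Descent).** *For every $M>0$ there are $\theta\in(0,1]$ and $\varepsilon_0>0$ with the following property. Put $E=|w|+\theta D$. Consider a near state with $E\le\varepsilon_0$ and $|u|\le\rho$. Suppose that*
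$$u=\ell X+u',\qquad 0\le\ell\le r^2,\qquad |X|\le M,$$
*and that $\langle ZX,w\rangle\le-|w|/2$ in case $D<|w|/20$. Then*
$$\Delta E\le-\tfrac14\pi_1\ell+C|u'|.$$

*Proof.* Take $\theta=\min(1,\pi_1/(8C_0M))$. By (12),
$$\theta\,\Delta D\le-\tfrac12\theta\gamma D+\tfrac18\pi_1\ell+C_0|u'|.\tag{13}$$
Choose $\varepsilon_0$ so that
$$\varepsilon_0\|Z\|^2M^2\le\tfrac18,\qquad 484\,\varepsilon_0(\|Z\|M+1)\le\tfrac12\theta^2\gamma .$$

*Case $D<|w|/20$.* By (11), $r\le1.1|w|$, so $\ell\le2|w|^2$. For $\chi=\alpha\pi_1\ell$, the inequality $\sqrt{x^2+y}\le x+y/(2x)$ gives
$$|w+\chi ZX|\le|w|-\frac\chi2+\frac{\chi^2\|Z\|^2M^2}{2|w|}\le|w|-\frac38\chi .$$
Thus $\Delta|w|\le-\frac38\pi_1\ell+\|Z\||u'|$. Adding (13) proves the claim.

*Case $D\ge|w|/20$.* By (11), $r\le22D$, so $\ell\le484D^2\le484\,\varepsilon_0D/\theta$. Therefore
$$\pi_1\ell\,(\|Z\|M+1)\le\tfrac12\theta\gamma D .$$
Also $\Delta|w|\le\pi_1\ell\|Z\|M+\|Z\||u'|$. Adding (13) proves the claim. ∎

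Put $\zeta=\|Z^{-1}\|$, and let $\lambda\in(0,1]$ satisfy $\lambda\zeta<1$. Call $k$ *good* for $\lambda$ if
$$|Z(c_k-p^*)|\le\lambda/8,\qquad\|ZA_k+\lambda I\|\le\lambda/8.\tag{14}$$
These conditions hold on a neighborhood of $(p^*,-\lambda Z^{-1})$. By density, infinitely many $k$ are good. For such $k$, we have $|c_k-p^*|\le\lambda\zeta/8$ and $\|A_k\|\le9\lambda\zeta/8$.

Suppose that the state is near and $D<|w|/20$, and write $\hat w=w/|w|$. By (11), $|\sigma-w|\le|w|/10$. Hence $|\hat\sigma-\hat w|\le1/5$ and $\langle\hat\sigma,\hat w\rangle\ge49/50$. For good $k$, it follows that
$$\langle ZA_k\hat\sigma,\hat w\rangle\le-\tfrac34\lambda.\tag{15}$$

## C Proofs of Propositions 3 and 5 (Global Convergence)

*Proposition 3.* By Lemma 3, it suffices to show that $\bar\tau$ is bounded. Suppose instead that $\bar\tau\to\infty$. Since $b\le\nu(r)$, also $\bar\kappa\to\infty$, and so $a\to0$. By Lemma 2,
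$$|u|\le a+C\,\frac{1+|\bar\tau|^{1/2}}{1+\bar\tau^2}\to0 .$$
Hence $\delta(p)\to0$ by (9).

Take a regular equilibrium $p^*$ and apply Lemma 5 with $M=4\zeta$. Then choose $\lambda\in(0,1]$ so that
$$\lambda\zeta<1,\qquad 2\lambda\zeta\le\rho/2,\qquad 2\lambda\zeta\|Z\|\le\varepsilon_0/2 .$$
Let $k$ be large and good. Below, $o(1)$ refers to $k\to\infty$ along good indices.

For $j=1,\dots,4$, let $t_j$ be the first time at which $\bar\tau\ge k^2+jk/3$. Then $t_1\to\infty$, and $\bar\tau$ increases by at least $k/3-1$ between consecutive $t_j$. Since $\delta(\tau)$ is bounded, $\tilde\tau_1\in I_k$ throughout $[t_1,t_4]$. On this interval,
$$u=b\,(c_k-\tilde p_1+A_k\hat\sigma)+u',\qquad|u'|\le a .$$

*Step 1: the price approaches $p^*$.* On $[t_1,t_4]$, (8) gives
$$\Delta|\bar p-c_k|\le-\pi_1b\,|\bar p-c_k|+\pi_1b\,(\|A_k\|+\delta(p))+a .$$
At time $t_1$, Lemma 2 gives $|\bar p-c_k|\le Ck$. Apply (5) with $g=\pi_1b=\Delta\bar\tau$. On $[t_2,t_4]$ we obtain
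$$|\bar p-c_k|\le Cke^{-(k/3-1)}+\|A_k\|+o(1).$$
So, for large $k$, on $[t_2,t_4]$,
$$|\bar p-p^*|\le2\lambda\zeta,\qquad|\tilde p_1-c_k|\le2\lambda\zeta.\tag{16}$$
In particular, these states are near and satisfy $|u|\le\rho$.

*Step 2: the proxies become accurate.* Up to time $t_4$ we have $\|p\|_\infty\le Ck$. By (A2) and (6),
$$\Delta\|s\|_R\le-\tfrac12\|s\|_R+Ce^{Ck}.$$
Hence $D\le Ce^{Ck}$ at time $t_2$.

On $[t_2,t_3]$ we have $\tilde\tau_1\ge k^2$, so $b\le k^{-4}$. Therefore $\int_{t_2}^{t_3}1\ge k^4(k/3-1)$. By (12) and (5), on $[t_3,t_4]$,
$$D\le C\exp\big(Ck-\tfrac\gamma2k^4(k/3-1)\big)+o(1)=o(1).$$
With (16), this gives $E\le\varepsilon_0$ on $[t_3,t_4]$ for large $k$.

*Step 3: the clock cannot cross the plateau.* On $[t_3,t_4]$, put
$$\ell=\lambda b,\qquad X=(c_k-\tilde p_1+A_k\hat\sigma)/\lambda .$$
Then $\ell\le r^2$, and $|X|\le4\zeta=M$ by (16). If $D<|w|/20$, then (14) gives, for large $k$,
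$$\langle Z(c_k-\tilde p_1),\hat w\rangle=\langle Z(c_k-p^*),\hat w\rangle-|w|+\langle Z(\bar p-\tilde p_1),\hat w\rangle\le\frac\lambda8+\|Z\|\delta(p)\le\frac\lambda4 .$$
Together with (15), this yields $\langle ZX,\hat w\rangle\le-1/2$. Lemma 5 therefore applies and gives
$$\Delta E\le-\tfrac\lambda4\,\Delta\bar\tau+Ca .$$
Integrating from $t_3$ to $t_4$,
$$0\le E_{t_4}\le\varepsilon_0-\frac\lambda4\Big(\frac k3-1\Big)+C\int_0^\infty a .$$
This is false for large $k$. Hence $\bar\tau$ is bounded. ∎

*Proposition 5.* The smoothness argument of Appendix A applies to $b$ and $b\hat s$. The characterization of NE is also unchanged, because now $b=0$ if and only if $s_1=0$.

Lemma 2 holds with $a=0$. In Lemma 3, $z(p_\infty)\ne0$ now directly implies that $b$ is eventually bounded away from zero. The proof of Proposition 3 used the clock $\kappa$ only to obtain $a\to0$, which is now trivial. It also used $b\le r^2$ and $b\le1/(1+\tilde\tau_1^2)$, which still hold. So $\bar\tau$ is bounded and, being monotone, converges. By Lemma 3, all messages converge to an NE. ∎

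## D Proof of Proposition 4 (Stability)

Let $m^*=m^*(p^*,\kappa^*,\tau^*)$. Fix $\lambda\in(0,1]$ with $\lambda\zeta<1$, and apply Lemma 5 with $M=1/\lambda$. For a good $k$, define the barrier
$$F=\exp(-\bar\kappa-k^2-k).$$
By (8), $\Delta F\ge-\pi_1\nu(r)F$.

Consider the region of states
$$\bar\kappa\ge\kappa^*-1,\qquad\delta(\kappa)\le2,\qquad E\le2F.\tag{17}$$
As $k\to\infty$, both $F$ and $(1+\tilde\kappa_1^2)F$ tend to zero uniformly on this region. So for large $k$, every state in (17) is near and has $E\le\varepsilon_0$. By (11), it also satisfies
$$r\le2E/\theta\le4F/\theta\le e^{-\tilde\kappa_1}.$$
Hence $b=0$, and
$$u=a\,A(-\tilde\kappa_1-\log r)\,\hat\sigma,\qquad|u|\le\nu(r)\le16F^2/\theta^2\le\rho .$$
We establish three statements on the region (17), for large $k$.

*(i) If $E\ge F/2$, then $\Delta(E-F)\le0$.* Write $u=\ell X$ with $\ell=\lambda a\le r^2$ and $|X|\le1/\lambda$.

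Suppose that $D<|w|/20$. Then $|w|\le E\le1.05|w|$ and $0.9|w|\le r\le1.1|w|$, so $F/3\le r\le3F$. Therefore
$$-\tilde\kappa_1-\log r=k^2+k+(\bar\kappa-\tilde\kappa_1)+\log(F/r)$$
is within 4 of the midpoint of $I_k$. The gain in use is thus $A_k$, and (15) gives $\langle ZX,\hat w\rangle\le-3/4$.

Lemma 5 now applies with $u'=0$. For large $k$ it gives
$$\Delta E\le-\frac{\pi_1\lambda\,\nu(r)}{4(1+\tilde\kappa_1^2)}\le-\pi_1\nu(r)F\le\Delta F .$$

*(ii) In discrete time, if $E_t<F_t/2$, then $E_{t+1}\le F_{t+1}$.* By (8) and (12), $E_{t+1}\le F_t/2+CF_t^2$. On the other hand, $F_{t+1}\ge(1-\nu(r))F_t\ge\frac34F_t$.

*(iii) $\Delta\delta(\kappa)\le-\gamma\,(\delta(\kappa)-1/k)$.* This follows from (9) and $\nu(r)\le16F^2/\theta^2$.

Since $\bar\kappa$ is nondecreasing, these statements show that the conditions
$$\bar\kappa\ge\kappa^*-1,\qquad\delta(\kappa)\le1/k,\qquad E\le F\tag{18}$$
hold forever if they hold initially. In discrete time this follows by induction. In continuous time, a path satisfying (18) remains in (17) for a short while, and during that time (i) and (iii) prevent it from leaving (18).

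When all initial profiles equal $m^*$, we have $\bar\kappa=\kappa^*$ and $E=\delta(\kappa)=0<F$. So (18) holds whenever the initial profiles lie in a sufficiently small neighborhood of $m^*$. Along every path starting there,
$$E\le e^{1-\kappa^*-k^2-k},\qquad\delta(\kappa)\le1/k,\qquad b=0 .$$
Because $b=0$, all $\tau$-components stay in the convex hull of their initial values. By taking $k$ large and then the neighborhood small, we make $p$, $s$ and $\tau$ uniformly as close as we wish to their values at $m^*$, with $\delta(\kappa)$ and $U$ uniformly small. By (7) and (O), both $\varepsilon$-bounds follow for $m_t$. They follow for $f_t$ as well, because its $y$-components are averages of initial and played ones.

Finally, $\bar\tau$ is constant, so Lemma 3 gives convergence to an equilibrium within distance $\rho$ of $p^*$. By (10), this equilibrium is $p^*$. ∎

## E Proof of Proposition 6 (Limits)

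*(a)* Suppose that every Cournot path converges. By continuity of $\beta$, each limit is an NE. Classify the initial profiles by their limiting outcome. By hypothesis there are at least two nonempty classes.

Each class is open. Indeed, a path eventually enters the interior of the given neighborhood of its limit. By continuity, the paths from nearby initial profiles enter it at the same time, and so they have the same limiting outcome. This partitions a connected space into at least two nonempty open sets, which is impossible.

*(b)* Let $g\ge2$ be the period of the graph. The agents split into classes $V_j$, $j\in\mathbb Z/g\mathbb Z$, such that agents in $V_j$ hear only agents in $V_{j+1}$. Take distinct NE $m$ and $m'$, and label the classes so that they differ on $V_0$.

Let $m^{(j)}$ equal $m$ on $V_j$ and $m'$ elsewhere. Best responses are unique and depend only on neighbors, so $\beta(m^{(j)})=m^{(j-1)}$. This cycle is not constant, since $m^{(0)}$ and $m^{(-1)}$ differ on $V_0$. It therefore contains no fixed point of $\beta$. ∎
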